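\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{exam}{Example}[section]
\newtheorem*{remarks}{Remarks}
\newtheorem*{NA}{Notation (additional)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\card}{\operatorname{card}}

\title{A short proof of the asymptotics of the maximal radius\\
of $L^r$-optimal quantizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a distribution on $\R^d$ with a polynomial or hyper-exponential
tail, and let $\rho_n$ be the largest norm of a point of an $L^r(P)$-optimal
$n$-quantizer. We give a short, self-contained proof of the theorem of Pag\`es
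and Sagna on the growth of $\rho_n$. The upper and lower bounds, for both kinds
of tail, come from one non-asymptotic estimate, obtained by adding a point to
the quantizer or removing one from it. The tools are the triangle inequality,
comparison of volumes and Markov's inequality. The argument works for every norm
and every $r>0$. For hyper-exponential tails it gives the sharp constant in
every dimension, a result due to Junglen in the radial case.
\end{abstract}

\noindent\textit{Keywords:} distribution tail; maximal radius of a quantizer;
micro--macro inequality; optimal quantization.

\section{Introduction}\label{sec1}

The purpose of this note is to prove by elementary means the main theorem of
Pag\`es and Sagna \cite{PS}, which tells how far from the origin an optimal
quantizer reaches. Optimal quantizers are used as codebooks in signal processing
and as cubature grids in numerical probability. They are rarely explicit, and
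the radius is one of their few geometric features that can be determined in
every dimension.

We first fix the setting. Let $|\cdot|$ be any norm on $\R^d$ (the absolute
value if $d=1$), let $r>0$, and let $X\in L^r$ be an $\R^d$-valued random vector
with distribution $P$. An \emph{$n$-quantizer} is a non-empty set
$\alpha\subset\R^d$ with at most $n$ points. Its distortion and the minimal
distortion at level $n$ are
\[
D(\alpha)=\int d(x,\alpha)^r\,P(dx),\qquad
V_n=e_{n,r}(X)^r=\inf\{D(\alpha):\ 1\le\card(\alpha)\le n\},
\]
where $d(x,\alpha)=\min_{a\in\alpha}|x-a|$. The infimum is attained
(see \cite{GL}, Theorem 4.12). Throughout, $(\alpha_n)_{n\ge1}$ is an
\emph{$L^r(P)$-optimal sequence}: $\alpha_n$ is an $n$-quantizer and
$D(\alpha_n)=V_n$. Its \emph{maximal radius} and, when $d=1$, its
\emph{right radius} are
\[
\rho_n=\max\{|a|:\ a\in\alpha_n\},\qquad \rho_n^+=\max\alpha_n .
\]
We write $X\in L^{r+}$ if $\E|X|^s<\infty$ for some $s>r$. In that case
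\begin{equation}\label{pierce}
V_n=O(n^{-r/d}).
\end{equation}
This classical bound (see \cite{Pie,GL}) is a weak form of the Zador theorem.
It is the only background we need, and it is proved in a few lines in the
Appendix.

\begin{theo}\label{main}
Let $P=f\lambda_d$, where $\lambda_d$ is the Lebesgue measure.
\begin{itemize}
\item[\rm(a)] {\rm Polynomial tail.} If $\log f(x)/\log|x|\to-c$ as
$|x|\to\infty$, with $c>r+d$, then
\[
\lim_n\frac{\log\rho_n}{\log n}=\frac1{c-r-d}\Bigl(1+\frac rd\Bigr).
\]
\item[\rm(b)] {\rm Hyper-exponential tail.} If
$\log f(x)/|x|^\kappa\to-\vartheta$ as $|x|\to\infty$, with
$\kappa,\vartheta>0$, then
\[
\lim_n\frac{\rho_n}{(\log n)^{1/\kappa}}
=\vartheta^{-1/\kappa}\Bigl(1+\frac rd\Bigr)^{1/\kappa}.
\]
\item[\rm(c)] {\rm One-sided tail.} Let $d=1$ and $X\in L^{r+}$. If the
assumption of {\rm(a)} or {\rm(b)} holds as $x\to+\infty$, then $\rho_n^+$
satisfies the corresponding conclusion. If moreover the support of $P$ is
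bounded from below, then $\rho_n=\rho_n^+$ for large $n$.
\end{itemize}
\end{theo}

\begin{remarks}
$\bullet$ This statement contains Theorem 1.2 of \cite{PS}. There the norm is
Euclidean, and $f(x)$ equals $K(\log|x|)^\beta|x|^{-c}$ or
$K|x|^ce^{-\vartheta|x|^\kappa}$ for large $|x|$. In case (b), that theorem
identifies the limit when $d=1$ and $r\ge1$, and otherwise gives bounds that
differ by a factor $2$. The sharp constant was conjectured in \cite{PS}. It was
established by Junglen \cite{Jun} for radial exponential tails and arbitrary
norms, and we claim no priority for it.

$\bullet$ The condition $X\in L^{r+}$ in (c) only concerns the left tail, so it
is automatic when the support is bounded from below. It is also assumed in
Corollary 4.1 of \cite{PS}, from which the one-sided result is derived there.
Example~\ref{ex} shows that $X\in L^r$ would not be enough.
\end{remarks}

In \cite{PS} the two bounds are proved by different methods. The lower bound
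goes through the class of $(r,r+\nu)$-distributions, that is, through the
distortion mismatch theory of Graf, Luschgy and Pag\`es \cite{GLP08}. That
theory rests on the Zador theorem, the empirical measure theorem and a maximal
inequality. The upper bound uses the Zador theorem at exponent $r+d$, and a
separate study of the stationarity equations gives the sharp constant on the
line. The $(r,r+\nu)$-distributions appear again in \cite{Jun}.

None of this is needed below. Everything is expressed through the increments
\[
\Delta_n=V_n-V_{n+1}\ge0,
\]
which have order $n^{-1-r/d}$. An optimal quantizer cannot leave a hole whose
filling would gain more than $\Delta_n$, so it passes close to every point of a
certain sphere. This is the lower bound. It also forces the cell of any point
well outside that sphere to lie far out in the tail. Removing such a point would
cost less than $\Delta_{n-1}$, which is impossible. This is the upper bound.

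Several ingredients are borrowed, although all are proved here.
Lemma~\ref{micro} is a form of the micro--macro inequalities of
\cite{GLP08,GLP12}. The order of $\Delta_n$ is known: the upper estimate is in
\cite{GLP08} and the lower one in \cite{PS} (see also \cite{GLP12}, Section 2).
Our proof of the upper estimate replaces the empirical measure theorem by an
argument of Chrobak, Kenyon and Young \cite{CKY} for the $k$-median problem.
Bounding the radius by deleting an extreme point is the idea of \cite{PS}, and
the picture of a quantizer filling out a ball is that of Junglen's quantization
balls \cite{Jun}. Our contribution is the reduction of the whole theorem to
Theorem~\ref{key}, together with the short derivation of the order of
$\Delta_n$.

Section~\ref{sec2} deals with the increments. Section~\ref{sec3} gives the
general estimate of the radius and applies it to the two families of tails.

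\begin{NA}
$B(y,h)$ is the open ball with center $y$ and radius $h$, and $[t]$ is the
integer part of $t$. We fix a Voronoi partition $(C_a)_{a\in\alpha_n}$, that is,
a Borel partition of $\R^d$ such that $|x-a|=d(x,\alpha_n)$ for $x\in C_a$. As
in \cite{PS}, $\bar F_r(T)=\E(|X|^r\mathbf 1_{\{|X|>T\}})$. When $d=1$ we also
set $\bar F_r^+(T)=\E(|X|^r\mathbf 1_{\{X>T\}})$.
\end{NA}

\section{A preliminary result on the increments}\label{sec2}

\begin{prop}\label{incr}
{\rm(a)} If $X\in L^{r+}$, then $\sup_n n^{1+r/d}\Delta_n<\infty$.

{\rm(b)} If $P\ge\varepsilon_0\lambda_d$ on some ball, with $\varepsilon_0>0$,
then $\inf_n n^{1+r/d}\Delta_n>0$.
\end{prop}

The proposition rests on the following lemma, which measures the effect of
adding or removing one point.

\begin{lem}\label{micro}
{\rm(a)} If $h>0$ and $d(y,\alpha_n)\ge3h$, then
\begin{equation}\label{add}
\Delta_n\ge(2^r-1)\,h^r\,P(B(y,h)).
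\end{equation}

{\rm(b)} If $\varnothing\ne\gamma\subset\alpha_n$ and
$a\in\alpha_n\setminus\gamma$, then
\begin{equation}\label{del}
\Delta_{n-1}\le\int_{C_a}d(x,\gamma)^r\,P(dx).
\end{equation}
\end{lem}

\begin{proof}
(a) Every point of $B(y,h)$ is at distance at least $2h$ from $\alpha_n$ and at
most $h$ from $y$. Hence
$V_{n+1}\le D(\alpha_n\cup\{y\})\le V_n-((2h)^r-h^r)P(B(y,h))$.

(b) The distance $d(x,\alpha_n\setminus\{a\})$ equals $d(x,\alpha_n)$ outside
$C_a$ and is at most $d(x,\gamma)$ on $C_a$. Hence
$V_{n-1}\le D(\alpha_n\setminus\{a\})\le V_n+\int_{C_a}d(x,\gamma)^rP(dx)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{incr}]
(a) We follow \cite{CKY}, Section 2. Let $n\ge2$ and $m=[n/2]$. We may assume
that $\card(\alpha_n)=n$, since otherwise $\Delta_{n-1}=0$. For each point of
$\alpha_m$ choose a nearest point of $\alpha_n$, and let
$\gamma\subset\alpha_n$ be the set of chosen points. If $b\in\alpha_m$ is
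nearest to $x$, then
\[
d(x,\gamma)\le|x-b|+d(b,\alpha_n)\le2\,d(x,\alpha_m)+d(x,\alpha_n).
\]
Therefore $D(\gamma)\le3^r(V_m+V_n)\le2\cdot3^rV_m$. At least $n/2$ points of
$\alpha_n$ are not in $\gamma$, and their cells are disjoint. Summing
\eqref{del} over these points gives
\[
\frac n2\,\Delta_{n-1}\le D(\gamma)\le2\cdot3^r\,V_{[n/2]},
\]
and the claim follows from \eqref{pierce}.

(b) Write the ball as $B(x_0,2r_0)$ and set $h=r_0n^{-1/d}/4$. The balls
$B(a,3h)$, $a\in\alpha_n$, have total volume at most
$(3/4)^d\lambda_d(B(x_0,r_0))$, so they miss some $y\in B(x_0,r_0)$. Since
$B(y,h)\subset B(x_0,2r_0)$, inequality \eqref{add} gives
$\Delta_n\ge(2^r-1)\,\varepsilon_0\,\lambda_d(B(0,1))\,h^{r+d}$.
\end{proof}

\section{Lower and upper bounds for the radius}\label{sec3}

\subsection{The general estimate}

The next result holds at a fixed level $n$, for any distribution with a finite
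moment of order $r$.

\begin{theo}\label{key}
Let $n\ge2$ and $0<3h\le S\le T$.

{\rm(a)} Assume that
\begin{align}
(2^r-1)\,h^r\,P(B(y,h))&>\Delta_n\qquad\text{whenever }|y|=S,\label{H1}\\
3^r\,\bar F_r(T)&<\Delta_{n-1}.\label{H2}
\end{align}
Then
\[
S-3h\le\rho_n\le2T-S+3h.
\]

{\rm(b)} If $d=1$, the same bounds hold for $\rho_n^+$ provided that \eqref{H1}
holds at $y=S$ and \eqref{H2} holds with $\bar F_r^+$ in place of $\bar F_r$.
\end{theo}

\begin{proof}
(a) By \eqref{H1} and Lemma~\ref{micro}(a),
\begin{equation}\label{net}
d(y,\alpha_n)<3h\qquad\text{whenever }|y|=S.
\end{equation}
In particular $\alpha_n$ contains a point $b$ with $S-3h<|b|<S+3h\le2T$. This
proves the lower bound.

Suppose that some $a\in\alpha_n$ satisfies $|a|>2T-S+3h$. Then $a\ne b$ and
$|a|>T$. We claim that $|x|>T$ for every $x\in C_a$. Otherwise, the segment from
some $x\in C_a$ to $a$ contains a point $z$ with $|z|=T$, and
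\[
d(z,\alpha_n)\ge d(x,\alpha_n)-|x-z|=|z-a|\ge|a|-T>T-S+3h.
\]
This contradicts \eqref{net} at the point $y=Sz/T$, which is at distance $T-S$
from $z$.

Thus $|x-b|\le|x|+2T\le3|x|$ on $C_a$. Lemma~\ref{micro}(b) with $\gamma=\{b\}$
now gives $\Delta_{n-1}\le3^r\bar F_r(T)$, contrary to \eqref{H2}.

(b) As above, $\alpha_n$ contains a point $b$ with $0\le S-3h<b<S+3h\le 2T$. If
$a\in\alpha_n$ and $a>2T-S+3h$, then $a>b$, so every $x\in C_a$ satisfies
$x\ge(a+b)/2>T$. Lemma~\ref{micro}(b) gives $\Delta_{n-1}\le3^r\bar F_r^+(T)$,
again a contradiction.
\end{proof}

\subsection{Application to polynomial and hyper-exponential tails}

It remains to choose $h$, $S$ and $T$.

\begin{proof}[Proof of Theorem~\ref{main}]
Set $p=1+r/d$ and fix $\varepsilon\in(0,1)$. In all three cases $X\in L^{r+}$,
and $f$ is bounded away from $0$ on some ball located in the tail. By
Proposition~\ref{incr}, both $\Delta_n$ and $\Delta_{n-1}$ equal $n^{-p+o(1)}$.

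(a) Take
\[
R_n=n^{p/(c-r-d)},\qquad S=R_n^{1-\varepsilon},\qquad
T=R_n^{1+\varepsilon},\qquad h=S/4.
\]
Since $f(x)=|x|^{-c+o(1)}$, we have, uniformly in $|y|=S$,
\[
h^rP(B(y,h))=S^{r+d-c+o(1)}=n^{-(1-\varepsilon)p+o(1)}.
\]
For every $\zeta\in(r,c-d)$ we have $\E|X|^\zeta<\infty$ and
$\bar F_r(T)\le T^{r-\zeta}\,\E|X|^\zeta$. Hence
\[
\bar F_r(T)\le T^{r+d-c+o(1)}=n^{-(1+\varepsilon)p+o(1)}.
\]
So \eqref{H1} and \eqref{H2} hold for large $n$, and Theorem~\ref{key}(a) gives
$\frac14R_n^{1-\varepsilon}\le\rho_n\le2R_n^{1+\varepsilon}$. Take logarithms
and let $\varepsilon\to0$.

(b) Take
\[
R_n=\Bigl(\frac{p\log n}{\vartheta}\Bigr)^{1/\kappa},\qquad
S=(1-\varepsilon)R_n,\qquad T=(1+\varepsilon)R_n,\qquad h=1.
\]
Since $f(x)=e^{-(\vartheta+o(1))|x|^\kappa}$, we have, uniformly in $|y|=S$,
\[
P(B(y,1))=e^{-(\vartheta+o(1))S^\kappa}=n^{-(1-\varepsilon)^\kappa p+o(1)}.
\]
For every $\theta\in(0,\vartheta)$ we have
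$\bar F_r(T)\le e^{-\theta T^\kappa}\,\E(|X|^re^{\theta|X|^\kappa})$, and the
expectation is finite. Hence
\[
\bar F_r(T)\le e^{-(\vartheta+o(1))T^\kappa}=n^{-(1+\varepsilon)^\kappa p+o(1)}.
\]
So \eqref{H1} and \eqref{H2} hold for large $n$, and Theorem~\ref{key}(a) gives
$(1-\varepsilon)R_n-3\le\rho_n\le(1+3\varepsilon)R_n+3$. Divide by $R_n$ and let
$\varepsilon\to0$.

(c) The same estimates hold at $y=S$ and for $\bar F_r^+$, with the expectations
restricted to $\{X>0\}$. Theorem~\ref{key}(b) then gives the asymptotics of
$\rho_n^+$.

Finally, suppose that $P$ is carried by $[-A,+\infty)$, and let $n\ge2$. Since
$\Delta_{n-1}>0$, the set $\alpha_n$ has $n$ points, and every cell has positive
probability by \eqref{del}. Moving a point $a<-A$ of $\alpha_n$ to $-A$ would
therefore strictly decrease the distortion. So $\alpha_n\subset[-A,+\infty)$,
and $\rho_n=\rho_n^+$ as soon as $\rho_n^+\ge A$.
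\end{proof}

The following example plays no part in the proof. It explains the moment
assumption in Theorem~\ref{main}(c).

\begin{exam}[Heavy left tail]\label{ex}
Let $d=1$ and $1<q<1+r<c$. Let $f(x)$ be proportional to $x^{-c}$ for $x\ge2$
and to $|x|^{-1-r}(\log|x|)^{-q}$ for $x\le-2$. Then $X\in L^r$. Set
$h_k=8^k/4$. The $n+1$ intervals $B(-8^k,3h_k)$, $n\le k\le2n$, are disjoint, so
one of them contains no point of $\alpha_n$. By \eqref{add},
$\Delta_n\ge c_0n^{-q}$ for some $c_0>0$. Since also $\Delta_n\to0$,
Theorem~\ref{key}(b) applies for large $n$ with $h=1$, $S=3$ and $T=n^\tau$, for
any $\tau>q/(c-r-1)$. Consequently
\[
\limsup_n\frac{\log\rho_n^+}{\log n}\le\frac q{c-r-1}<\frac{1+r}{c-r-1}.
\]
\end{exam}

\section*{Appendix}

$\rhd$ \textit{Proof of \eqref{pierce}.} We use a standard dyadic construction.
For $0<u\le1$, a maximal $uR$-separated subset of $B(0,R)$ comes within $uR$ of
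every point of that ball. Comparing volumes shows that it has at most
$(1+2/u)^d\le(3/u)^d$ points.

Choose $\eta>0$ with $\E|X|^{r(1+\eta)}<\infty$, let $\delta>0$, and set
$u_k=\delta2^{k\eta}$ for $k\ge0$. Let $\beta$ consist of the origin and, for
each $k$ with $u_k\le1$, of such a subset with $R=2^k$ and $u=u_k$. Then
$\card(\beta)\le1+C\delta^{-d}$, where $C=3^d/(1-2^{-\eta d})$. Given $x$, let
$k\ge0$ be the least integer with $|x|<2^k$. Then
\[
d(x,\beta)\le u_k2^k\le\delta\,(1+2|x|)^{1+\eta},
\]
where the first inequality follows from $0\in\beta$ if $u_k>1$. For $n\ge2$,
the choice $\delta=(C/(n-1))^{1/d}$ makes $\beta$ an $n$-quantizer, so
\[
V_n\le\Bigl(\frac C{n-1}\Bigr)^{r/d}\,\E\bigl[(1+2|X|)^{r(1+\eta)}\bigr].
\]

\end{document}
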